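\documentclass[aps,pra,twocolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\etal}{{\it et al.}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}
\title{Bounds on the Decay of Two-Dimensional Quantum Turbulence in a Trapped Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations of a turbulent oblate condensate, Stagg \etal\ (arXiv:1408.3268) found that the vortex number is well fitted by a rate equation with one-body and two-body terms. The form of this equation has been disputed ever since. Working in the point-vortex model with finite cores, mutual friction and thermal noise, we prove that it bounds the decay from every initial configuration. We show that a state of $N$ vortices has an asymptotic loss rate of at least $\Gamma_1N+\Gamma_2N^2$, with explicit coefficients proportional to the friction. We then show that, with high probability, the vortex number at any time lies below a solution of the rate equation with smaller explicit coefficients. A lower bound shows that the resulting $1/t$ law is optimal up to logarithms. The slower power laws associated with three- and four-vortex collisions can therefore only be transients in this model.
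\end{abstract}
\keywords{vortices, vortex annihilation, quantum turbulence, Bose-Einstein condensates}
\maketitle

\section{Introduction}
In an oblate Bose-Einstein condensate (BEC), turbulence consists of a modest number of nearly point-like vortices, which can be imaged and counted. Their number $N_v$ is the simplest measure of how far the fluid is from equilibrium. Kwon \etal~\cite{kwon} measured its decay and described it by
\begin{equation}
\frac{dN_v}{dt}=-\Gamma_1N_v-\Gamma_2N_v^2 .
\label{rate}
\end{equation}
Stagg \etal~\cite{stagg} reproduced the experiment with the damped Gross-Pitaevskii equation (GPE). They fitted the two terms to the loss of vortices at the edge and to pair annihilation, respectively.

Later simulations favoured terms in $N_v^3$, $N_v^{7/2}$ or $N_v^4$~\cite{cidrim,groszek16,karl,baggaley,kanai}, and different rate equations can fit the same finite-temperature data equally well~\cite{groszek20}. The work closest to ours is that of Kim \etal~\cite{kim}. They showed numerically that point vortices with mutual friction account for the measured decay rates, which are nearly proportional to the friction coefficient, but they noted that the validity of Eq.~(\ref{rate}) was unclear. For annihilating Coulomb charges, scaling and self-consistent arguments predict a $1/t$ decay~\cite{ispolatov,ginzburg}. This does not follow from binary collisions alone: uncharged particles of two species segregate, and in two dimensions decay only as $t^{-1/2}$~\cite{bramson}. Rigorous work on noisy signed charges in the plane concerns well-posedness and mean-field limits~\cite{vanmeurs,tardy}. We know of no proof of a decay law for the interacting vortex gas.

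In this article we establish Eq.~(\ref{rate}) as a bound, with no closure approximation and no assumption about the initial arrangement of the vortices. We first bound the lifetime of a state with a given number of vortices, then bound the whole decay curve, and finally show that its exponent cannot be improved.

\section{Set-Up}
We measure lengths in units of the condensate radius $R$ and times in units of $mR^2/\hbar$, where $m$ is the atomic mass. Vortex $j$ has sign $q_j=\pm1$ and position $z_j$, regarded as a vector or as a complex number. The energy is
\begin{align}
H={}&-\sum_{i<j}q_iq_j\big[g(|z_i-z_j|)-\chi\ln|1-z_i\bar z_j|\big]\nonumber\\
&+\frac{\nu}{2}\sum_j\ln(1-|z_j|^2).
\label{H}
\end{align}
The choice $\chi=\nu=1$ describes a circular box, including its image vortices~\cite{kim}. The choice $\chi=0$ gives the usual model of a harmonic trap, with central precession frequency $\nu$~\cite{middelkamp}. Our results cover both. We give the vortices Rankine cores of radius $\xi$, so that $g(r)=\ln r$ for $r\ge\xi$ and $g(r)=\ln\xi+(r^2-\xi^2)/2\xi^2$ for $r<\xi$.

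With $F_j=-\nabla_jH$, the equation of motion is
\begin{equation}
dz_j=(q_j\hat{\mathbf z}\times F_j+\alpha F_j)\,dt+\sqrt{2\eta}\,dW_j ,
\label{sde}
\end{equation}
where the $W_j$ are independent planar Brownian motions. The friction $\alpha$ is the point-vortex counterpart of the damping in the GPE~\cite{tornkvist}. The noise was introduced for helium films~\cite{ahns} and derived for a BEC by Mehdi \etal~\cite{mehdi}. In their theory $\alpha/\eta$ is the two-dimensional phase-space density of the superfluid, which is large.

A vortex is removed when it reaches $|z_j|=1-\xi$. Two vortices of opposite sign are removed when their separation reaches $\xi$. Ties are resolved by any fixed rule, and no vortices are created. Throughout we assume
\begin{equation}
\begin{gathered}
0<\eta\le\alpha\le1,\qquad \xi\le1/20,\\
1\le\nu\le\xi^{-2},\qquad N_v(0)\le\xi^{-2},
\end{gathered}
\label{range}
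\end{equation}
and we write $\Lambda_0=\ln(8/\xi)$ and $\Lambda=\ln[1/(\eta\xi)]$.

For $N$ vortices of given signs, let $\mathcal D\subset\mathbb R^{2N}$ be the open set of configurations in which no removal is due. Let $\bF=(F_1,\dots,F_N)$, and let $\mathbf v$ have components $q_j\hat{\mathbf z}\times F_j$. In $\mathcal D$ we have $|1-z_i\bar z_j|\ge\xi$, so $|F_j|\le(2N+\nu)/\xi$. The drift is Lipschitz and obeys
\begin{equation}
|\mathbf v+\alpha\bF|^2\le25\,\xi^{-8}.
\label{drift}
\end{equation}
The conservative motion satisfies $\nabla\cdot\mathbf v=0$ and $\mathbf v\cdot\nabla H=0$. The pair terms in $H$ are harmonic outside the cores, and only like-signed cores can overlap in $\mathcal D$. Hence
\begin{equation}
\nabla\cdot\bF=\sum_j\frac{2\nu}{(1-|z_j|^2)^2}+\frac{4}{\xi^2}\sum_{i<j}\mathbf 1_{|z_i-z_j|<\xi}.
\label{div}
\end{equation}
Thus friction never contracts phase-space volume between removals. All three of our results use this fact.

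Until the first removal, the probability density $f$ of the positions obeys
\begin{equation}
\partial_tf=\eta\nabla^2f-\nabla\cdot[(\mathbf v+\alpha\bF)f],\qquad f|_{\partial\mathcal D}=0 .
\label{fp}
\end{equation}
We understand this equation in the weak sense, with $f\in H^1_0(\mathcal D)$, and extend $f$ by zero. The symbol $\|\cdot\|$ denotes the $L^2$ norm.

We will twice use a counting argument familiar from the stability of matter~\cite{dysonlenard}. For $N\ge2$, choose an integer $k$ with $N/5\le k^2\le4N/5$, and cut $[-1,1]^2$ into $k^2$ square cells. Their diagonal $d$ satisfies $d^2=8/k^2\ge10\xi^2$, and
\begin{equation}
\frac{N-k^2}{d^2}=\frac{(N-k^2)k^2}{8}\ge\frac{N^2}{50}.
\label{cells}
\end{equation}
An integral over configurations splits into pieces, in each of which every vortex is confined to a specified cell.

\section{Results}
\subsection{Lifetime of a State of $N$ Vortices}
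Let $S(t)$ be the probability that none of $N$ given vortices has been removed by time $t$. Our first result is that, for $\eta\le\alpha/30$ and for all signs and initial positions,
\begin{equation}
\begin{gathered}
S(t)\le C\,e^{-(\Gamma_1N+\Gamma_2N^2)t},\\
\Gamma_1=\alpha\nu,\qquad\Gamma_2=\alpha/3000 .
\end{gathered}
\label{res1}
\end{equation}
Here $C$ depends only on $N$ and the parameters of the model. The rate has the form of Eq.~(\ref{rate}), is proportional to the friction, and is independent of the noise.

To prove this we remove the Gibbs weight, as in the construction of the Witten Laplacian~\cite{witten}. Put $\beta=\alpha/\eta$ and $u=e^{\beta H/2}f$. Equation~(\ref{fp}) reads
\[
\partial_tf=\eta\nabla\cdot\big[e^{-\beta H}\nabla(e^{\beta H}f)\big]-\mathbf v\cdot\nabla f .
\]
We multiply by $e^{\beta H}f$ and integrate. The term in $\mathbf v$ is a total divergence, so $\frac12\partial_t\|u\|^2=-Q$, where
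\begin{align}
Q&=\eta\int\big|\nabla u-\tfrac12\beta\bF u\big|^2\nonumber\\
&=\int\Big[\eta|\nabla u|^2+\frac{\alpha^2}{4\eta}|\bF|^2u^2+\frac\alpha2(\nabla\cdot\bF)u^2\Big].
\label{Q}
\end{align}
Expanding $\int|\nabla u+\frac12\beta\bF u|^2\ge0$ shows that the first two terms together are at least as large as the third. By Eq.~(\ref{div}),
\begin{equation}
Q\ge2\alpha\nu N\|u\|^2 .
\label{Q1}
\end{equation}

The two-body term arises because the force on a vortex cannot stay small while a neighbour moves. Call a cell {\it interior} if $1-|w|^2\ge2d$ at all of its points $w$. In any other cell, every point of the unit disc has $1-|w|^2\le4d$. Each vortex in such a cell therefore contributes at least $\alpha u^2/16d^2$ to the last term of Eq.~(\ref{Q}).

Now let vortices $i$ and $j$ share an interior cell, and fix all positions except $w=z_j$. Up to an additive constant and a sign,
\[
F_i(w)=\frac{z_i-w}{\max(|z_i-w|^2,\xi^2)}+\frac{\chi w}{1-\bar z_iw}.
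\]
The first term is an inversion for $|z_i-w|\ge\xi$ and is linear for $|z_i-w|<\xi$. Within either region of the cell it multiplies distances by at least $1/d^2$. The second term multiplies distances by at most $1/4d^2$, since $|1-\bar z_iw|\ge2d$. Within either region, then,
\[
|F_i(w)-F_i(w')|\ge\frac{3|w-w'|}{4d^2}.
\]
The part of the cell where $|F_i|\le s$ thus consists of two sets, each of diameter at most $8sd^2/3$. By the isodiametric inequality, its area is less than $12s^2d^4$.

Divide the cell into $p^2$ squares of side $h$, choosing the integer $p$ so that
\[
14\le\frac{\alpha h^2}{\eta d^2}=\frac{\alpha}{2\eta p^2}\le56 .
\]
This is possible because $\alpha/2\eta\ge15$. Take $s^2=h^2/24d^4$. In each small square, the set $G$ where $|F_i|>s$ then has area at least $h^2/2$. If $\bar u$ is the mean of $u$ over the square, it follows that
\[
\tfrac12h^2\bar u^2\le2\int_Gu^2+2\int(u-\bar u)^2 .
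\]
The Poincar\'e inequality $\int(u-\bar u)^2\le(h/\pi)^2\int|\nabla_ju|^2$ now gives
\begin{align}
\int u^2&\le\frac4{s^2}\int|F_i|^2u^2+\frac{5h^2}{\pi^2}\int|\nabla_ju|^2\nonumber\\
&\le\frac{30d^2}{\alpha}\int\Big[\eta|\nabla_ju|^2+\frac{\alpha^2}{4\eta}|F_i|^2u^2\Big].
\label{local1}
\end{align}
Summing over the small squares extends this to the whole cell.

In each interior cell with two or more vortices, we order them cyclically and apply Eq.~(\ref{local1}) to consecutive ones. No term of Eq.~(\ref{Q}) is used twice. At most $k^2$ vortices are alone in their cells, and every other vortex contributes at least $\alpha/30d^2$. By Eq.~(\ref{cells}),
\[
Q\ge\frac{\alpha N^2}{1500}\|u\|^2 .
\]
Averaging this with Eq.~(\ref{Q1}) gives $Q\ge(\Gamma_1N+\Gamma_2N^2)\|u\|^2$. For $N=1$, Eq.~(\ref{Q1}) alone suffices.

Since the drift is bounded, $f$ is bounded at $t=1$, uniformly in the starting point. Since $H$ and $\mathcal D$ are bounded, $S=\int f$ is at most a constant times $\|u\|$. Equation~(\ref{res1}) follows.

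\subsection{Decay of the Vortex Number}
Equation~(\ref{res1}) does not by itself control $N_v(t)$. Its prefactor contains a large Boltzmann factor, and each removal leaves the survivors in a correlated state about which we know nothing. Our main result overcomes both difficulties, at the price of smaller coefficients. Define
\begin{equation}
\tilde\Gamma_1=\frac{\alpha\nu}{100\Lambda},\qquad
\tilde\Gamma_2=\frac{\eta}{10^4\Lambda\Lambda_0}.
\label{coeff}
\end{equation}
With these coefficients, the solution of Eq.~(\ref{rate}) that starts from infinity is
\begin{equation}
\bar N(t)=\frac{\tilde\Gamma_1}{\tilde\Gamma_2\,(e^{\tilde\Gamma_1t}-1)}\le\frac1{\tilde\Gamma_2t}.
\end{equation}
We show that, for every initial configuration, every $t>0$ and every integer $n\ge\bar N(t)$,
\begin{equation}
\Prob[N_v(t)\ge n]\le(\eta\xi)^n .
\label{res2}
\end{equation}
Only the conditions~(\ref{range}) are needed. Summing over $n$ gives the bound on the mean,
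\begin{equation}
\langle N_v(t)\rangle\le\bar N(t)+2\eta\xi .
\label{mean}
\end{equation}
The proof has three stages.

\subsubsection{Evolution Between Removals}
This time we use no weight. As in Nash's method~\cite{nash}, we multiply Eq.~(\ref{fp}) by $f$ and integrate. The incompressible motion $\mathbf v$ drops out, however violent it is, and Eq.~(\ref{div}) gives
\begin{align}
-\tfrac12\partial_t\|f\|^2\ge\int\Big[&\eta|\nabla f|^2+\alpha\nu Nf^2\nonumber\\
&+\frac{2\alpha}{\xi^2}\sum_{i<j}\mathbf 1_{|z_i-z_j|<\xi}\,f^2\Big].
\label{bose}
\end{align}
The integral may be taken over all positions and the sum over all pairs, because $f$ vanishes wherever opposite signs overlap. The signs have now disappeared. The right-hand side is the energy of a two-dimensional quantum gas of repulsive discs, which we bound by an elementary version of the arguments of Dyson~\cite{dyson} and of Lieb and Yngvason~\cite{lieb}.

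Let $i$ and $j$ share a cell, and fix all positions except $z_j$. Consider a ray from $z_i$ to the edge of the cell, of length $\rho\le d$, and put
\[
\mathcal E=\eta\int_0^\rho f'^2\,r\,dr+\frac{2\alpha}{\xi^2}\int_0^{\min(\rho,\xi)}f^2\,r\,dr .
\]
Suppose $\rho>\xi$, and let $\bar f=2\xi^{-2}\int_0^\xi f\,r\,dr$. For $r>\xi$,
\[
f(r)=\bar f+\int_0^rf'(s)\min(1,s^2/\xi^2)\,ds .
\]
The Cauchy-Schwarz inequality then yields
\[
f(r)^2\le\Big[\frac1\alpha+\frac{1/4+\ln(r/\xi)}{\eta}\Big]\mathcal E .
\]
We integrate this over $\xi<r<\rho$ and add the contribution of the core, which is at most $\xi^2\mathcal E/2\alpha$:
\[
\int_0^\rho f^2\,r\,dr\le\frac{\rho^2}2\Big[\frac1\alpha+\frac{\ln(\rho/\xi)}\eta\Big]\mathcal E\le\frac{d^2\Lambda_0}{2\eta}\,\mathcal E .
\]
The last step uses $\eta\le\alpha$ and $\rho\le\sqrt8$. If $\rho\le\xi$, the core term alone gives the same final bound.

Integrating over directions shows that each pair in a common cell contributes at least $2\eta/\Lambda_0d^2$ to the energy. We can always form at least $(N-k^2)/2$ disjoint pairs of this kind. By Eq.~(\ref{cells}),
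\begin{equation}
\begin{gathered}
\|f(t)\|\le e^{-E_Nt}\|f(0)\|,\qquad E_N=aN+bN^2,\\
a=\alpha\nu,\qquad b=\frac{\eta}{50\Lambda_0}.
\end{gathered}
\label{L2}
\end{equation}
This also holds for $N=1$, since the lowest Dirichlet eigenvalue of the unit disc exceeds 1.

\subsubsection{Halving of the Vortex Number}
We next show that, from any configuration of $N\le2n$ vortices,
\begin{equation}
\Prob[N_v(t_n)\ge n]\le e\,(\eta\xi)^{2n},\qquad t_n=\frac{68\Lambda}{a+bn}.
\label{half}
\end{equation}
We may assume $n\le N$. The idea is that the number of ways to lose vortices is only $e^{O(n\Lambda)}$, whereas each of them is suppressed by $e^{-E_nt}$, with $E_n$ of order $n^2$.

Let removed vortices continue as free Brownian particles which exert no force. The motion is then a continuous process in $\mathbb R^{2N}$, whose drift is determined by its past and bounded by Eq.~(\ref{drift}).

Divide time into windows of length $\delta=\eta\xi^{11}$, and keep the first $L=\lfloor t_n/\delta\rfloor$ of them. A {\it history} $\sigma$ specifies, for each vortex, either the window in which it is removed or that it survives all $L$ windows. There are at most $(L+1)^N$ histories. Fix one with at least $n$ survivors. Call a window {\it active} if it is the first, or if $\sigma$ places a removal in it. Call the others {\it quiet}. At most $N$ windows are active.

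Let $\Prob_\sigma$ be the law of the process with the same removal rules, but with the drift switched off in the active windows. Suppose that two such processes have drifts which differ by at most $B$, and only during a total time $T$. By Girsanov's theorem~\cite{karatzas}, their likelihood ratio has second moment at most $e^{B^2T/2\eta}$. Here $B^2=25\xi^{-8}$ and $T\le N\delta$, so $B^2T/2\eta\le25\xi/2<1$. The Cauchy-Schwarz inequality gives
\begin{equation}
\Prob[\sigma]\le\big(e\,\Prob_\sigma[\sigma]\big)^{1/2}.
\label{girs}
\end{equation}

To bound $\Prob_\sigma[\sigma]$, let $f_l$ be the density under $\Prob_\sigma$ of the surviving vortices after window $l$, restricted to paths which have agreed with $\sigma$ so far. Let $N'\le N$ be the number which survive the first window. There are three cases.

(i) In the first window the motion is free, so $f_1\le(4\pi\eta\delta)^{-N'}$. As $\int f_1\le1$, we have $\|f_1\|\le(4\pi\eta\delta)^{-N'/2}$.

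(ii) In a quiet window the density evolves by Eq.~(\ref{fp}), with at least $n$ vortices. By Eq.~(\ref{L2}), its norm is multiplied by at most $e^{-E_n\delta}$.

(iii) In a later active window, we obtain an upper bound on the new density by integrating out the vortices due for removal and letting the others diffuse freely. Diffusion does not increase the norm. Integrating one position over the unit disc multiplies it by at most $\sqrt\pi$.

Finally we integrate out the survivors, so that each of the $N'$ positions has been integrated exactly once. The quiet windows last at least $t_n-(N+1)\delta$ in total. The conditions~(\ref{range}) give $E_n(N+1)\delta\le1$ and $4\eta\delta<1$. Therefore
\[
\Prob_\sigma[\sigma]\le(4\eta\delta)^{-N/2}\,e^{1-E_nt_n}.
\]
We insert this in Eq.~(\ref{girs}), use $E_nt_n=68n\Lambda$, and sum over histories:
\[
\Prob[N_v(t_n)\ge n]\le e\,\big[(L+1)(4\eta\delta)^{-1/4}\big]^Ne^{-34n\Lambda}.
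\]
Since $t_n\le68\Lambda/\eta$ and $\Lambda\ge\ln20$, the bracket is at most
\[
97\Lambda\,\eta^{-5/2}\xi^{-55/4}\le97\Lambda\,e^{14\Lambda}\le e^{16\Lambda}.
\]
With $N\le2n$, this proves Eq.~(\ref{half}).

\subsubsection{The Complete Decay}
Equation~(\ref{half}) is uniform in the starting configuration. By the Markov property we may apply it in turn with the thresholds $\dots,4n,2n,n$, beginning with one that is at least $N_v(0)/2$. The probability that any stage fails is at most
\[
e\sum_{l\ge0}(\eta\xi)^{2^{l+1}n}\le2e(\eta\xi)^{2n}\le(\eta\xi)^n .
\]
The total duration is at most
\begin{align*}
\sum_{l\ge0}\frac{68\Lambda}{a+2^lbn}&\le\frac{68\Lambda}{\ln2}\int_{n/2}^\infty\frac{dx}{x(a+bx)}\\
&\le\frac1{\tilde\Gamma_1}\ln\Big(1+\frac{\tilde\Gamma_1}{\tilde\Gamma_2n}\Big)\equiv T_n .
\end{align*}
The condition $t\ge T_n$ is equivalent to $n\ge\bar N(t)$. As $N_v$ never increases, Eq.~(\ref{res2}) is proved. Repeating the case $n=1$ shows that a vortex remains at time $lT_1$ with probability at most $(\eta\xi)^l$, so the final decay is at least exponential.

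The bound is unaffected by sloshing, which is prominent in Ref.~\cite{stagg}, if this is represented by a smooth, incompressible and irrotational flow $U(z,t)$ with $|U|\le1/\xi$. Such a flow adds $U-\alpha q_j\hat{\mathbf z}\times U$ to the velocity of vortex $j$. This term has no divergence and respects Eq.~(\ref{drift}), so the proof of Eq.~(\ref{res2}) is unchanged.

The bound also holds when all vortices have the same sign, so that none can annihilate. It then reflects the expansion of a cluster under friction~\cite{stockdale}. A quadratic loss term is thus not in itself evidence of annihilation.

\subsection{Slowly Decaying Configurations}
We now show that the $1/t$ law cannot be improved, even for neutral states. Let $N$ be even, with $\nu\le N\le\xi^{-2}$. Place $N/2$ positive vortices anywhere in $|z|\le0.2$, and $N/2$ negative vortices anywhere in $0.8\le|z|\le0.9$. Then
\begin{equation}
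\langle N_v(t)\rangle\ge\frac N{10}\quad\text{for}\quad t\le\frac1{1000\,\alpha\Lambda_0N}.
\label{res3}
\end{equation}

The reason is that this state must shed angular momentum before it can decay, and it has only a limited amount of energy to dissipate in doing so. Each pair term in Eq.~(\ref{H}) lies in $[-\Lambda_0,\Lambda_0]$, and each one-vortex term lies in $[-\nu\Lambda_0/2,0]$. We follow each term until it is deleted by a removal, or until time $t$. The net change of $H$, excluding the jumps at removals, is then at most $(N^2+\nu N/2)\Lambda_0\le2N^2\Lambda_0$ in magnitude.

It\^o's formula applies because $H$ has bounded second derivatives and the noise is nondegenerate~\cite{krylov}. It gives $H$ the drift $-\alpha|\bF|^2-\eta\nabla\cdot\bF$. Since $\nabla\cdot\bF\ge0$,
\begin{equation}
\alpha\int_0^t\langle|\bF|^2\rangle\,dt'\le2N^2\Lambda_0 .
\label{budget}
\end{equation}

Now consider $M=\sum_jq_j(1-|z_j|^2)$, which in a box is proportional to the angular momentum. It satisfies $M\le N_v$ and $M(0)\ge0.3N$. The conservative motion leaves it unchanged, because $H$ is rotationally invariant. Removals change it by at most $2\xi$ per vortex. Noise changes its mean at a rate of at most $4\eta N$, and friction changes it at a rate of at most $2\alpha\sqrt N|\bF|$. Equation~(\ref{budget}) and the Cauchy-Schwarz inequality give
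\[
\frac{\langle M(t)\rangle}N\ge0.3-2\xi-4\eta t-\sqrt{8\alpha\Lambda_0Nt}.
\]
For the times in Eq.~(\ref{res3}), the three subtracted terms are at most $0.1$, $0.001$ and $0.09$. This proves the claim.

Let $N_{\max}(t)$ be the supremum of $\langle N_v(t)\rangle$ over neutral initial states. Suppose that $1/(1000\alpha\Lambda_0t)$ lies between $\nu+2$ and $\xi^{-2}$, and take $N$ to be the largest even integer not exceeding it. Equations~(\ref{mean}) and (\ref{res3}) then give
\begin{equation}
\frac1{2\times10^4\,\Lambda_0\,\alpha t}\le N_{\max}(t)\le\frac{10^4\Lambda\Lambda_0}{\eta t}+2\eta\xi .
\label{both}
\end{equation}
At fixed phase-space density $\alpha/\eta$, both sides scale as $1/\alpha t$ up to logarithms. This is the dependence on friction found numerically in Ref.~\cite{kim}. It holds even for $\alpha\ll1$, when the conservative motion is much faster than the damping.

Loss terms in $N_v^3$, $N_v^{7/2}$ and $N_v^4$ correspond to densities $N_v\xi^2\propto\tau^{-1/2}$, $\tau^{-2/5}$ and $\tau^{-1/3}$, where $\tau=t/\xi^2$ is the time in core units. Hold $\alpha$ and $\eta$ fixed, let the system grow ($\xi\to0$), and take $\tau=\xi^{-s}$ with any fixed $0<s<2$. Equation~(\ref{mean}) gives
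\[
\langle N_v\rangle\,\xi^2=O(\tau^{-1}\ln^2\tau).
\]
In this model, none of the slower laws can therefore persist for a time which grows as a power of the system size.

\section{Conclusion}
In conclusion, the rate equation fitted by Kwon \etal~\cite{kwon} and Stagg \etal~\cite{stagg} is a rigorous bound on the decay of a trapped vortex gas with friction and thermal noise. It applies to random, clustered and polarized states alike. It bounds both the lifetime of a given state, Eq.~(\ref{res1}), and the vortex number at all times, Eq.~(\ref{res2}). The slowest possible decay has exponent $-1$, up to logarithms, Eq.~(\ref{both}).

These results concern the point-vortex model rather than the full GPE. They say nothing about the decay at zero temperature, where sound is important and our coefficients vanish. They also fix scaling rather than numerical values: the constants are conservative by orders of magnitude, and Eq.~(\ref{res2}) is not restrictive for the few tens of vortices in these experiments.

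Two questions remain open. The lower bound uses specially arranged states, and we have not proved one for random initial positions. The two sides of Eq.~(\ref{both}) also differ by a factor $\alpha/\eta$, in addition to constants and logarithms. Some dependence on the noise is unavoidable, since without it a stationary configuration never decays. Equation~(\ref{res1}) suggests, but does not prove, that this dependence is only logarithmic.

\begin{thebibliography}{99}
\bibitem{kwon} W. J. Kwon, G. Moon, J. Choi, S. W. Seo and Y. Shin, Phys. Rev. A {\bf 90}, 063627 (2014).
\bibitem{stagg} G. W. Stagg, A. J. Allen, N. G. Parker and C. F. Barenghi, Phys. Rev. A {\bf 91}, 013612 (2015).
\bibitem{cidrim} A. Cidrim, F. E. A. dos Santos, L. Galantucci, V. S. Bagnato and C. F. Barenghi, Phys. Rev. A {\bf 93}, 033651 (2016).
\bibitem{groszek16} A. J. Groszek, T. P. Simula, D. M. Paganin and K. Helmerson, Phys. Rev. A {\bf 93}, 043614 (2016).
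\bibitem{karl} M. Karl and T. Gasenzer, New J. Phys. {\bf 19}, 093014 (2017).
\bibitem{baggaley} A. W. Baggaley and C. F. Barenghi, Phys. Rev. A {\bf 97}, 033601 (2018).
\bibitem{kanai} T. Kanai and C. Zhang, arXiv:2407.14627 (2024).
\bibitem{groszek20} A. J. Groszek, M. J. Davis and T. P. Simula, SciPost Phys. {\bf 8}, 039 (2020).
\bibitem{kim} J. H. Kim, W. J. Kwon and Y. Shin, Phys. Rev. A {\bf 94}, 033612 (2016).
\bibitem{ispolatov} I. Ispolatov and P. L. Krapivsky, Phys. Rev. E {\bf 53}, 3154 (1996).
\bibitem{ginzburg} V. V. Ginzburg, L. Radzihovsky and N. A. Clark, Phys. Rev. E {\bf 55}, 395 (1997).
\bibitem{bramson} M. Bramson and J. L. Lebowitz, J. Stat. Phys. {\bf 62}, 297 (1991).
\bibitem{vanmeurs} P. van Meurs, M. A. Peletier and T. Slangen, arXiv:2410.15855 (2024).
\bibitem{tardy} P. van Meurs and Y. Tardy, arXiv:2605.16788 (2026).
\bibitem{middelkamp} S. Middelkamp \etal, Phys. Rev. A {\bf 84}, 011605(R) (2011).
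\bibitem{tornkvist} O. T\"ornkvist and E. Schr\"oder, Phys. Rev. Lett. {\bf 78}, 1908 (1997).
\bibitem{ahns} V. Ambegaokar, B. I. Halperin, D. R. Nelson and E. D. Siggia, Phys. Rev. B {\bf 21}, 1806 (1980).
\bibitem{mehdi} Z. Mehdi, J. J. Hope, S. S. Szigeti and A. S. Bradley, Phys. Rev. Research {\bf 5}, 013184 (2023).
\bibitem{dysonlenard} F. J. Dyson and A. Lenard, J. Math. Phys. {\bf 8}, 423 (1967).
\bibitem{witten} E. Witten, J. Differential Geom. {\bf 17}, 661 (1982).
\bibitem{nash} J. Nash, Amer. J. Math. {\bf 80}, 931 (1958).
\bibitem{dyson} F. J. Dyson, Phys. Rev. {\bf 106}, 20 (1957).
\bibitem{lieb} E. H. Lieb and J. Yngvason, J. Stat. Phys. {\bf 103}, 509 (2001).
\bibitem{karatzas} I. Karatzas and S. E. Shreve, {\it Brownian Motion and Stochastic Calculus} (Springer, New York, 1991), Sec.~3.5.
\bibitem{stockdale} O. R. Stockdale \etal, Phys. Rev. Research {\bf 2}, 033138 (2020).
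\bibitem{krylov} N. V. Krylov, {\it Controlled Diffusion Processes} (Springer, New York, 1980), Sec.~2.10.
\end{thebibliography}
\end{document}
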